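\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{Solving polynomial systems by near roots}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 03F65; Secondary 03E25, 14P10}

\begin{abstract}
In constructive mathematics, many existence theorems for zeros of polynomials
depend on countable choice. We determine exactly how much choice they need.
Call $z$ a near root for a pair of real numbers $(a,b)$ if $(z-a)(z-b)=0$ and
$|z|\leq 2\min(|a|,|b|)$. We show that if the solvability of a parametrized
system of real or complex polynomial equations and inequalities can be proved
constructively with dependent choice, then it can be proved without choice
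from the existence of near roots. In fact, a solution is given by a finite
formula made of near roots and continuous semialgebraic functions. The
existence of near roots is itself a theorem of this kind, so no weaker
assumption will do. Finally, we show that it does not follow from the
fundamental theorem of algebra together with the existence of real roots in
odd degree, and that it does not imply that every real number is a Cauchy real.
\end{abstract}

\maketitle

\section{Near roots}

Let $a$ and $b$ be real numbers. A \textbf{near root} for $(a,b)$ is a real
number $z$ such that
\begin{equation*}
(z-a)(z-b)=0\quad\text{and}\quad |z|\leq 2\min(|a|,|b|).
\end{equation*}
So $z$ is a point of the zero set of $(X-a)(X-b)$ that is at most twice as far
from $0$ as that set is. The \textbf{near root principle}, NR, says that every
pair of real numbers has a near root. Our logic is intuitionistic, real numbers
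are Dedekind cuts, and no form of choice is assumed unless it is named. When a
formal system is needed we use intuitionistic set theory, IZF, and we write DC
for dependent choice. First let us see why the factor $2$ is there.

\begin{example}
If $(X-a)(X-b)$ always has a root $z$ with $|z|\leq\min(|a|,|b|)$, then for
each real number $x$, either $x\leq0$ or $x\geq0$.
\end{example}

\begin{proof}
Take $a=x+1$ and $b=x-1$. The root $z$ is apart from one of these numbers, so it
equals the other. If $z=a$, then $|x+1|\leq|x-1|$, so $x\leq0$. Similarly, if
$z=b$, then $x\geq0$.
\end{proof}

With the factor $2$ the two alternatives overlap, and what remains is to choose
between them. Very little choice is required. \textbf{Weak countable choice},
introduced by Bridges, Richman and Schuster \cite{BRS}, says that a sequence of
inhabited sets has a choice sequence provided that, of any two terms, at least
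one is a singleton. It follows from countable choice, and also from excluded
middle. The next proof uses the method of \cite{BRS}.

\begin{theorem}\label{wcc}
Weak countable choice implies NR.
\end{theorem}

\begin{proof}
Let $r=|a-b|$, and for $k\geq1$ consider the inhabited set
\begin{equation*}
A_k=\{0:r<1/(2k)\}\cup\{1:r>1/(2k+1)\}.
\end{equation*}
If $k<l$, then either $r<1/(2k+1)$ and $A_k=\{0\}$, or $r>1/(2l)$ and
$A_l=\{1\}$. So there is a sequence $\lambda_k\in A_k$. Let $B_k=\{a\}$ unless
$k$ is the first index with $\lambda_k=1$, in which case let
\begin{equation*}
B_k=\{a:|a|<2|b|\}\cup\{b:|b|<2|a|\}.
\end{equation*}
This set is inhabited because $|a|+|b|\geq r>0$. So there is a sequence
$c_k\in B_k$. Put $z_k=a$ if $\lambda_1=\cdots=\lambda_k=0$, and otherwise put
$z_k=c_j$ where $j$ is the first index with $\lambda_j=1$. Each $z_k$ is $a$ or
$b$. Moreover $|z_l-z_k|\leq1/(2k)$ for $l\geq k$, and
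$|z_k|\leq2\min(|a|,|b|)+1/(2k)$. The limit of the $z_k$ is a near root.
\end{proof}

The same argument works without choice if $a$ and $b$ are Cauchy reals, that is,
limits of rational sequences with a modulus of convergence. Both selections can
then be made by inspecting rational approximations.

A \textbf{positive formula} is one built by $\wedge$, $\vee$ and $\exists$ from
conditions $p=0$, $p\geq0$ and $p>0$, where $p$ is a polynomial in real
variables with integer coefficients. A \textbf{polynomial statement} is the
universal closure of an implication between positive formulas. A complex
variable is a pair of real ones, and the coefficients of a polynomial may
themselves be variables. So the fundamental theorem of algebra in a given degree
is a polynomial statement, as is the solvability of any system of a given shape
under positive hypotheses on its coefficients. So is NR, whose inequality says
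that $z^2\leq4a^2$ and $z^2\leq4b^2$.

\begin{lemma}\label{normal}
Each polynomial statement is equivalent to one of the form
\begin{equation}\label{S}
\forall x\in\mathbf R^n\,\bigl(f(x)=0\rightarrow
\exists y\in\mathbf R^m\ g(x,y)=0\bigr).
\end{equation}
\end{lemma}

\begin{proof}
Replace $p\geq0$ by $\exists u\,(p=u^2)$ and $p>0$ by $\exists u\,(pu^2=1)$.
Replace $p=0\wedge q=0$ by $p^2+q^2=0$. The only idempotent real numbers are $0$
and $1$, so $p=0\vee q=0$ can be replaced by
$\exists e\,(e^2=e\wedge ep=0\wedge(1-e)q=0)$. In this way each positive formula
becomes a single equation preceded by existential quantifiers. Those of the
hypothesis are absorbed into $\forall x$.
\end{proof}

It has long been known that some polynomial statements need choice. Fourman and
Hyland \cite{FH} gave a model in which not every complex number has a square
root, although the fundamental theorem of algebra holds for coefficients built
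from Cauchy reals \cite{Ru}. Richman \cite{Ri} showed how to work with the
multiset of roots when no root is available. Lubarsky and Richman \cite{LR}
proved that the zero set of a nonconstant monic polynomial cannot be empty, and
that one can measure the distance to it. In the other direction, \cite{BRS}
derives the fundamental theorem of algebra from weak countable choice, along
with Bishop's lemma on located sets, of which NR is a quantitative two-point
case. These results treat one theorem at a time. What we would like to know is
how much choice the whole subject requires.

The answer is NR. We will show (Theorem \ref{main}) that \emph{a polynomial
statement is provable in $\mathrm{IZF}+\mathrm{DC}$ if and only if it is
provable in $\mathrm{IZF}+\mathrm{NR}$}. Whatever the degrees and the number of
variables, an infinite sequence of choices can be replaced by finitely many near
roots of real quadratics. The classical axioms for roots of polynomials will not
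serve the same purpose (Theorem \ref{bridges}).

\section{Semialgebraic functions}

Most of our work is classical geometry, whose results are carried over to the
constructive real numbers $\mathbf R$ by a single lemma. To keep the two
settings apart, we write $\mathbb R$ for the classical real line. Reasoning
about $\mathbb R$, and about provability, is done in ZFC.

A subset of $\mathbb R^r$ is \textbf{semialgebraic} if it is first-order
definable in the ordered field $\mathbb R$ without parameters, and a map is
semialgebraic if its graph is. The distance to the empty set is $\infty$, and
the dimension of the empty set is $-1$. We use Tarski's quantifier elimination
and the following standard facts. They hold over the field $\mathbf A$ of real
algebraic numbers, so they introduce no parameters. All sets and maps in this
list are semialgebraic.

\begin{itemize}
\item \emph{Dimension} \cite[\S2.8]{BCR}. A nonempty set $P$ has the same
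dimension as its closure $\overline P$, and $\dim(\overline P\setminus P)<\dim P$.
\item \emph{Extension} \cite[\S2.6]{BCR}. A continuous function on a closed
subset of $\mathbb R^r$ extends to a continuous function on $\mathbb R^r$.
\item \emph{\L ojasiewicz's theorem} \cite[\S2.6]{BCR}. If $\varphi$ and $\psi$
are continuous functions on $\mathbb R^r$, and $\psi$ vanishes wherever
$\varphi$ does, then $\psi^N=\chi\varphi$ for some $N\geq1$ and some continuous
function $\chi$.
\item \emph{Hardt's theorem} \cite[\S9.3]{BCR}. If $h:R\to Z$ is continuous,
then $Z$ has a finite partition into sets $P_i$ such that each $h^{-1}(P_i)$ is
homeomorphic over $P_i$ to a product $P_i\times F_i$.
\item \emph{Sections and cells} \cite[Chapters 3 and 6]{vdD}. Every surjection
has a section, not necessarily continuous. Given finitely many functions on a
set, the set has a finite partition into cells on which they are all continuous.
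Each cell is mapped homeomorphically onto an open set by a coordinate projection.
\end{itemize}

The last fact shows that each cell $C$ admits a continuous semialgebraic
retraction $O\to C$ from an open semialgebraic set $O\supset C$: project, then
apply the inverse homeomorphism.

\begin{lemma}\label{transfer}
Each continuous semialgebraic function $\varphi:\mathbb R^r\to\mathbb R$
defines, provably in IZF, a function $\mathbf R^r\to\mathbf R$. Every identity
between composites of such functions that holds on $\mathbb R$ is provable for
$\mathbf R$. If $\psi$ is another such function, and $\psi$ vanishes wherever
$\varphi$ does on $\mathbb R^r$, then IZF proves
\begin{equation*}
\forall x\in\mathbf R^r\,(\varphi(x)=0\rightarrow\psi(x)=0).
\end{equation*}
\end{lemma}

\begin{proof}
The field $\mathbf A$ can be constructed without choice. It is a dense, discrete,
real closed subfield of $\mathbf R$, and quantifier elimination is constructively
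valid for it \cite{LRoy,CM}. So every first-order sentence true in $\mathbb R$ is
provable for $\mathbf A$. In particular, it is provable that $\varphi$ defines a
map $\mathbf A^r\to\mathbf A$ which is uniformly continuous on bounded sets. As
$\mathbf R$ is complete in the choice-free sense of \cite{Ri}, this map has a
unique continuous extension to $\mathbf R^r$. An identity that holds on
$\mathbb R$ is provable for $\mathbf A$, hence for $\mathbf R$ by continuity.

For the last claim, use the identity $\psi^N=\chi\varphi$. If $\varphi(x)=0$,
then $\psi(x)^N=0$, so $\psi(x)$ cannot be apart from $0$, so it is $0$.
\end{proof}

From now on we allow continuous semialgebraic functions in place of polynomials
in polynomial statements. This only makes the theorems stronger.

\section{The stable part of a relation}

Fix a closed semialgebraic set $X\subset\mathbb R^n$. A \textbf{relation} is a
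subset $R$ of $X\times\mathbb R^m$, and its \textbf{fiber} over $x$ is
$R(x)=\{y:(x,y)\in R\}$. We call $R$ \textbf{total} if no fiber is empty. The
\textbf{refinement} of $R$ is
\begin{equation*}
R'=\{(x,y)\in R: d(y,R(x'))\to0\text{ as }x'\to x\text{ in }X\},
\end{equation*}
and $R$ is \textbf{stable} if $R'=R$. This is lower semicontinuity of the map
$x\mapsto R(x)$. Write $R^{(k)}$ for the result of refining $k$ times.

If $R$ is semialgebraic, or has closed fibers, then the same is true of $R'$.
Refinement preserves inclusions, so a stable relation contained in $R$ is
contained in every $R^{(k)}$. One refinement need not be enough. For example,
let $X=\mathbb R^2$, and let $R(s,t)$ be the set of $y$ with
$(yt-s|t|)(ys-1)=0$. Then $R'$ is total, but $R'(s,0)=\{1/s\}$ for $s\neq0$, so
$R^{(2)}(0,0)$ is empty.

\begin{lemma}\label{generic}
Let $R$ be a semialgebraic relation and $Z$ a nonempty closed semialgebraic
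subset of $X$. There is a closed semialgebraic set $Z^-\subset Z$ of smaller
dimension with the following property. The set $Z\setminus Z^-$ is the disjoint
union of finitely many semialgebraic sets $T_i$, open in $Z$, and there are
continuous semialgebraic maps $\sigma_i:T_i\times F_i\to\mathbb R^m$ such that
\begin{equation*}
R(x)=\{\sigma_i(x,c):c\in F_i\}\quad\text{for }x\in T_i.
\end{equation*}
\end{lemma}

\begin{proof}
Apply Hardt's theorem to the projection $R\cap(Z\times\mathbb R^m)\to Z$. This
gives a partition of $Z$ into sets $P_i$, and maps $\sigma_i$ on $P_i\times F_i$.
Let $Z^-$ be the closure of $\bigcup_i(\overline{P_i}\setminus P_i)$, and let
$T_i=P_i\setminus Z^-$. Then $\dim Z^-<\dim Z$. The set $T_i$ is the complement
in $Z$ of $Z^-\cup\bigcup_{j\neq i}\overline{P_j}$, so it is open in $Z$.
\end{proof}

The next lemma is a version of the stabilization of Glaeser refinements in
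o-minimal structures, for which see Aschenbrenner and Thamrongthanyalak \cite{AT}.

\begin{lemma}\label{stable}
If $R$ is a semialgebraic relation, then $R^{(n)}$ is stable.
\end{lemma}

\begin{proof}
We may assume that $X$ is nonempty. For $k\leq n$ we construct a closed
semialgebraic set $Z_k$, with $\dim Z_k<n-k$, outside of which $R^{(k)}$ and
$R^{(k+1)}$ have the same fibers. Then $Z_n$ is empty and we are done.

Let $Z_0$ be the set $X^-$ that Lemma \ref{generic} gives for $R$. If $x\in T_i$
and $y=\sigma_i(x,c)$, then the map $x'\mapsto\sigma_i(x',c)$ shows that
$y\in R'(x)$.

Given $Z_k$, let $Z_{k+1}$ be the set $Z_k^-$ for the relation $R^{(k+1)}$, or
the empty set if $Z_k$ is empty. Suppose $x\notin Z_{k+1}$ and
$y\in R^{(k+1)}(x)$. As $x'\to x$ outside $Z_k$, we have
\begin{equation*}
d(y,R^{(k+1)}(x'))=d(y,R^{(k)}(x'))\to0.
\end{equation*}
If $x$ can be approached inside $Z_k$, then $x\in Z_k\setminus Z_k^-$, and the
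maps $\sigma_i$ show that $d(y,R^{(k+1)}(x'))\to0$ there too. So
$y\in R^{(k+2)}(x)$.
\end{proof}

Thus $R^{(n)}$ is the largest stable relation contained in $R$. We call it the
\textbf{stable part} of $R$.

\section{Towers of near roots}

Let $E\subset\mathbb R^r$ be closed and semialgebraic. A \textbf{tower} over $E$
is the set of all points $(p,z_1,\ldots,z_s)$ such that $p\in E$ and each $z_i$
is a near root for
\begin{equation*}
\bigl(a_i(p,z_1,\ldots,z_{i-1}),\ b_i(p,z_1,\ldots,z_{i-1})\bigr),
\end{equation*}
where $a_i$ and $b_i$ are given continuous semialgebraic functions on all of
$\mathbb R^{r+i-1}$. We allow $s=0$. A tower is closed and semialgebraic, and it
comes with a projection to $E$. A tower over a tower over $E$ is a tower over
$E$. What makes towers useful is that they pull overlapping open sets apart.

\begin{lemma}\label{split}
Let $U_1,\ldots,U_l$ be semialgebraic open subsets of $E$. There is a tower
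$\tau:E'\to E$, and there are disjoint semialgebraic open subsets
$V_j\subset\tau^{-1}(U_j)$ of $E'$, such that
$\bigcup_jV_j=\tau^{-1}(\bigcup_jU_j)$.
\end{lemma}

\begin{proof}
There is nothing to prove if $l\leq1$. For $l=2$, adjoin a near root $z$ for
\begin{equation*}
a(p)=\min(1,d(p,E\setminus U_2)),\qquad b(p)=-\min(1,d(p,E\setminus U_1)).
\end{equation*}
Let $V_1$ be the set where $z>b$, and $V_2$ the set where $z<a$. As $z$ is $a$ or
$b$, and $b\leq0\leq a$, these sets are disjoint. Their union is the set where
$a>b$, which is $\tau^{-1}(U_1\cup U_2)$. On $V_1$ we have $z=a$, so
$b<a\leq2|b|$, so $b\neq0$. Thus $V_1\subset\tau^{-1}(U_1)$, and similarly for
$V_2$.

For $l>2$, first split $U_1$ and $U_2\cup\cdots\cup U_l$ into $V_1$ and $V$. Then
apply induction to the sets $V\cap\tau^{-1}(U_j)$ for $j\geq2$, and pull $V_1$
back to the resulting tower.
\end{proof}

Michael \cite{Mi} proved that a lower semicontinuous map with nonempty closed
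values in a complete metric space has a continuous selection if its domain is
paracompact and zero-dimensional. The selection is the limit of infinitely many
approximations, each requiring new choices. The following theorem replaces that
limit by an induction on dimension. It is the heart of the paper.

\begin{theorem}\label{selection}
Let $K$ be a total, stable, semialgebraic relation on a closed semialgebraic set
$X$. Then there is a tower $\pi:E\to X$, and a continuous semialgebraic map
$Y:E\to\mathbb R^m$, such that $Y(p)\in K(\pi p)$ for all $p\in E$.
\end{theorem}

\begin{proof}
We use induction on $\dim X$, the empty set being trivial. Apply Lemma
\ref{generic} to $K$ and $X$ to get $X^-$ and the maps
$\sigma_i:T_i\times F_i\to\mathbb R^m$. The restriction of $K$ to $X^-$ is total
and stable, so there is a tower $E_0$ over $X^-$ with a map $y$ as in the
theorem. The functions that define $E_0$ are defined everywhere, so they also
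define a tower $\pi:E\to X$, and $E_0=\pi^{-1}(X^-)$. Extend $y$ to a continuous
semialgebraic map on $E$. We will correct $y$ outside $E_0$.

For $p\in E$, put
\begin{equation*}
\rho(p)=\min(1,d(p,E_0)),\qquad \varepsilon(p)=d(y(p),K(\pi p))+\rho(p).
\end{equation*}
The function $\varepsilon$ is semialgebraic but need not be continuous. However,
if $p_0\in E_0$, then $y(p_0)\in K(\pi p_0)$ and
\begin{equation*}
\varepsilon(p)\leq|y(p)-y(p_0)|+d(y(p_0),K(\pi p))+\rho(p).
\end{equation*}
As $K$ is stable, it follows that
\begin{equation}\label{eps}
\varepsilon(p)\to0\quad\text{as }p\to p_0\in E_0.
\end{equation}

The open sets $\pi^{-1}(T_i)$ partition $E\setminus E_0$, and $\rho$ is positive
on them. So there is a semialgebraic map $c:\pi^{-1}(T_i)\to F_i$ such that
\begin{equation*}
|\sigma_i(\pi p,c(p))-y(p)|<\varepsilon(p).
\end{equation*}
Partition each $\pi^{-1}(T_i)$ into cells on which $c$ and $\varepsilon$ are
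continuous. Let $C\subset\pi^{-1}(T_i)$ be one of these cells, and let
$r:O\to C$ be a continuous semialgebraic retraction from an open set. On
$O\cap\pi^{-1}(T_i)$ define
\begin{equation*}
u_C(p)=\sigma_i(\pi p,c(r(p))).
\end{equation*}
This map is continuous and semialgebraic, and $u_C(p)\in K(\pi p)$. Let $U_C$ be
the set of $p\in O\cap\pi^{-1}(T_i)$ such that
\begin{equation*}
|r(p)-p|<\rho(p)\quad\text{and}\quad|u_C(p)-y(p)|<\varepsilon(r(p)).
\end{equation*}
All the functions in these inequalities are continuous, because $r$ takes its
values in $C$. So $U_C$ is open in $E$, and it contains $C$. If $p\in U_C$ tends
to $p_0\in E_0$, then $r(p)\to p_0$ by the first inequality. By \eqref{eps} and
the second inequality,
\begin{equation}\label{limit}
u_C(p)\to y(p_0)\quad\text{as }p\to p_0\in E_0\text{ with }p\in U_C.
\end{equation}

We now have finitely many open sets $U_C$ whose union is $E\setminus E_0$. Lemma
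\ref{split} gives a tower $\tau:E'\to E$ and a partition of
$E'\setminus\tau^{-1}(E_0)$ into open sets $V_C\subset\tau^{-1}(U_C)$. Define $Y$
to be $u_C\circ\tau$ on $V_C$, and $y\circ\tau$ on $\tau^{-1}(E_0)$. Then $Y$ is
semialgebraic and $Y(p)\in K(\pi\tau p)$ for all $p\in E'$. It is continuous at
the points of $V_C$ because $V_C$ is open, and at the points of $\tau^{-1}(E_0)$
by \eqref{limit}. So the tower $E'$ over $X$ and the map $Y$ are as required.
\end{proof}

\section{Elimination of choice}

Given a statement of the form \eqref{S}, let
\begin{equation*}
X=\{x\in\mathbb R^n:f(x)=0\},\qquad R=\{(x,y)\in X\times\mathbb R^m:g(x,y)=0\}.
\end{equation*}
We say that the statement is \textbf{solvable by near roots} if there is a tower
$E$ over $X$, and a continuous semialgebraic map $Y$, such that $g(x,Y(x,z))=0$
for all $(x,z)\in E$. As with solvability by radicals, we are asking for a finite
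formula in which one many-valued operation may occur. The formula has to work no
matter which values of that operation are taken.

\begin{theorem}\label{main}
For a polynomial statement in the form \eqref{S}, the following are equivalent:
\begin{enumerate}
\item It is provable in $\mathrm{IZF}+\mathrm{DC}$.
\item The stable part of $R$ is total.
\item It is solvable by near roots.
\item It is provable in $\mathrm{IZF}+\mathrm{NR}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Suppose (1) holds, and that $X$ is nonempty. The topological model over Baire
space $\mathcal N$ satisfies IZF, and it satisfies DC because every open cover of
an open subset of $\mathcal N$ has a disjoint open refinement \cite{FH,Gr}. Its
real numbers are the continuous real-valued functions, on which $f$ and $g$ act
pointwise. Like every nonempty Polish space, $X$ is the image of a continuous
open map $\xi:\mathcal N\to X$ \cite[\S7]{Ke}. The statement holds in the model,
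so $\mathcal N$ is covered by open sets, which we may take to be disjoint, on each
of which there is a continuous $\eta$ with $g(\xi,\eta)=0$. These combine to give
a single continuous map $\eta$ on $\mathcal N$. The relation
\begin{equation*}
H=\{(\xi(\alpha),\eta(\alpha)):\alpha\in\mathcal N\}\subset R
\end{equation*}
is total. It is also stable. Indeed, if $\eta$ stays within $\varepsilon$ of
$\eta(\alpha)$ on a neighborhood $V$ of $\alpha$, then $\xi(V)$ is a neighborhood
of $\xi(\alpha)$, and $d(\eta(\alpha),H(x'))\leq\varepsilon$ for all
$x'\in\xi(V)$. So $H\subset R^{(n)}$, which gives (2).

Lemma \ref{stable} and Theorem \ref{selection} show that (2) implies (3).

Suppose (3) holds, with a tower defined by functions $a_i$ and $b_i$ for
$i=1,\ldots,s$. Extend $Y$ to a continuous semialgebraic map on
$\mathbb R^{n+s}$. Near roots are the zeros of the function
\begin{equation*}
\nu(a,b,z)=|(z-a)(z-b)|+\max\bigl(0,|z|-2\min(|a|,|b|)\bigr).
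\end{equation*}
So $g(x,Y(x,z))$ vanishes on $\mathbb R^{n+s}$ wherever
\begin{equation*}
\varphi(x,z)=|f(x)|+\sum_{i=1}^s\nu(a_i,b_i,z_i)
\end{equation*}
does. By Lemma \ref{transfer}, IZF proves the same for $\mathbf R^{n+s}$. Now
argue in $\mathrm{IZF}+\mathrm{NR}$. Given $x$ with $f(x)=0$, apply NR $s$ times
to get $z_1,\ldots,z_s$ with $\varphi(x,z)=0$. Then $y=Y(x,z)$ satisfies
$g(x,y)=0$. That is (4).

Finally, (4) implies (1) by Theorem \ref{wcc}.
\end{proof}

The passage between (1) and (2) has important predecessors. Scowcroft
\cite{Sc1,Sc2} reduced the validity of classes of $\forall\exists$ sentences of
real algebra, in Scott's model and in constructive mathematics with choice, to
questions of classical real algebra. Brattka and Hertling \cite{BH} studied the
connection between continuity of relations and continuous operations on names.
We claim no novelty for that part of the theorem, or for the resulting decision
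procedure. What is new is that (3) and (4) can be added to the list.

Since NR is a polynomial statement provable with DC, the theorem cannot be
improved: over IZF, the polynomial theorems of $\mathrm{IZF}+\mathrm{DC}$, taken
together, are equivalent to NR. In particular, they all follow from weak
countable choice.

The proof of (4) used almost no set theory. Let $\mathsf T$ be the intuitionistic
first-order theory that has a symbol for each continuous semialgebraic function
$\mathbb R^r\to\mathbb R$. Its axioms are NR, the identities true on $\mathbb R$,
and
\begin{equation*}
u^2=0\rightarrow u=0,\qquad e^2=e\rightarrow(e=0\vee e=1).
\end{equation*}
Inequalities are read as in the proof of Lemma \ref{normal}. Apart from NR, these
are the axioms for real closed rings without nontrivial idempotents. Lombardi and
Mahboubi \cite{LM} propose real closed rings as the basis for an algebraic
description of the real numbers without choice. With choice, one more axiom
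completes the description.

\begin{corollary}
A polynomial statement is provable in $\mathrm{IZF}+\mathrm{DC}$ if and only if
it is provable in $\mathsf T$.
\end{corollary}

\begin{proof}
The axioms of $\mathsf T$ hold for $\mathbf R$ under DC, by Lemma \ref{transfer}
and Theorem \ref{wcc}. Conversely, the implications in Lemma \ref{transfer} follow
from identities and the axiom $u^2=0\rightarrow u=0$. Given those, the reduction
in Lemma \ref{normal} and the derivation of \eqref{S} from condition (3) both
take place in $\mathsf T$.
\end{proof}

The additional axioms of recursive constructive mathematics can be eliminated too.

\begin{theorem}
If a polynomial statement is provable in IZF from DC, Markov's principle and
Church's thesis, then it is provable in $\mathrm{IZF}+\mathrm{NR}$.
\end{theorem}

\begin{proof}
By an index of a point $x$ we mean an index of a recursive sequence of rational
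points $q_j$ with $|x-q_j|\leq2^{-j}$. The axioms in question hold under
recursive realizability \cite{Mc}. So there is a partial recursive function
$\Phi$ that takes each index of a point $x\in X$ to an index of a point of $R(x)$.
We verify condition (2) of Theorem \ref{main}. If it fails, then $R^{(n)}(x_n)$
is empty for some point $x_n\in X$, which we may take to be algebraic. Put
$B_n=\mathbb R^m$.

By the recursion theorem, we can write a program $e$ that outputs rational points
$q_0,q_1,\ldots$ while it simulates the program $\Phi(e)$. It runs in phases
$k=n,n-1,\ldots,0$. In phase $k$ it holds an algebraic point $x_k\in X$ and an
open set $B_k$ disjoint from $R^{(k)}(x_k)$, and it keeps producing outputs with
$|x_k-q_j|<2^{-j}$. If $k>0$, it also searches for a rational open ball $B$ such
that
\begin{itemize}
\item for some $j$, the closed ball of radius $2^{-j}$ around the $j$th output of
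$\Phi(e)$ is contained in $B$, and
\item $x_k$ is in the closure of $N=\{x\in X:R^{(k-1)}(x)\cap B=\emptyset\}$.
\end{itemize}
The second condition is decidable by Tarski's theorem. On finding $B$, the
program sets $B_{k-1}=B$. It then finds an algebraic point $x_{k-1}\in N$ that
satisfies $|x_{k-1}-q_j|<2^{-j}$ for the finitely many outputs made so far, and
enters the next phase.

Let $k$ be the last phase entered. Then $e$ is an index of $x_k$, so $\Phi(e)$ is
an index of a point $y\in R(x_k)$. As $y\in B_k$, we have $y\notin R^{(k)}(x_k)$,
so $k>0$. The fibers of $R^{(k-1)}$ are closed, so either
$d(y,R^{(k-1)}(x_k))>0$, or $d(y,R^{(k-1)}(x))$ does not tend to $0$ as
$x\to x_k$. In both cases, any small enough rational ball containing $y$
satisfies the two conditions. So phase $k$ ends, a contradiction.
\end{proof}

To apply Theorem \ref{main}, it suffices to exhibit a total stable relation
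inside $R$. Here are three instances. In the first, $\delta(w,Z)$ is the
quasidistance of \cite{LR}, the greatest lower bound of the distances from $w$ to
the points of $Z$.

\begin{corollary}\label{instances}
In IZF, the principle NR implies each of the following, and is equivalent to each
of the first two.
\begin{enumerate}
\item If $Z$ is the zero set of a nonconstant monic complex polynomial, and $w$
is a complex number, then there is $r\in Z$ with $|w-r|\leq2\delta(w,Z)$.
\item Each monic real polynomial of odd degree has a real root at which its
derivative is nonnegative.
\item Complex polynomials $X_i^{d_i}+h_i(X_1,\ldots,X_l)$, for $i=1,\ldots,l$,
have a common zero if $d_i\geq1$ and $h_i$ has total degree less than $d_i$.
\end{enumerate}
For the equivalence, degree two suffices in (1) and degree three in (2).
\end{corollary}

\begin{proof}
First fix the degrees and the number of variables. By \cite[Corollary 4.6]{LR},
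$\delta(w,Z)$ is the limit of the distances from $w$ to the roots of
approximating polynomials. So it is given by a continuous semialgebraic function
of $w$ and the coefficients, and (1) is a polynomial statement. The roots $r$ such
that $r=w$ or $|w-r|<2\delta(w,Z)$ include every nearest root. They form a total
stable relation by continuity of roots. For (2), take the roots at which the
polynomial changes sign from negative to positive. Such roots exist and persist
under small perturbations. In (3) there are no zeros at infinity, so by
B\'ezout's theorem the zero set is finite and nonempty. An isolated zero of a
square holomorphic system has positive local degree, so it persists too.

To get all degrees at once, note that Lemma \ref{transfer} is proved uniformly in
the defining formulas. The existence, for all degrees, of formulas for a suitable
tower, map $Y$ and \L ojasiewicz identity is a $\Pi^0_2$ sentence of arithmetic,
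because their correctness is decidable. Such a sentence is provable in IZF if it
is provable in ZFC \cite{Fr}.

Applying (1) to $(X-a)(X-b)$ and $w=0$ gives NR. Now assume (2) for cubics. Given
$a$ and $b$, let $s=|a|+|b|$ and take $u$ such that
\begin{equation*}
u^3-3s^2u=6s^2(|b|-|a|)\quad\text{and}\quad u^2\geq s^2.
\end{equation*}
On the closed set of such triples $(a,b,u)$ in $\mathbb R^3$, put $z=a$ where
$u\geq s$, and $z=b$ where $u\leq-s$. These two closed pieces meet only where
$a=b=0$, so $z$ is continuous. If $u\geq s>0$, then $u^3-3s^2u\geq-2s^3$, which
gives $|a|\leq2|b|$. Symmetrically, if $u\leq-s<0$, then $|b|\leq2|a|$. So $z$ is
always a near root. Extend $z$ to $\mathbb R^3$ and apply Lemma \ref{transfer}.
\end{proof}

\section{Examples of sheaf models}

We now place NR strictly between two familiar assumptions. It is weaker than the
assumption that every real number is a Cauchy real, and stronger than the
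assumption that polynomials have the roots that classical algebra promises.

Let $\mathcal S$ be a set of polynomial statements for each of which the
projection $R\to X$ is proper and surjective. Consider the category of compact
subsets of Euclidean spaces and continuous maps. A \textbf{basic cover} of an
object $Q$ is one of the following:
\begin{itemize}
\item a finite family of compact subsets whose interiors in $Q$ cover $Q$;
\item the projection $Q\times_XR\to Q$, for a statement in $\mathcal S$ and a
continuous map $Q\to X$.
\end{itemize}
A \textbf{cover} is obtained from the identity by finitely many steps, each of
which replaces a member by a basic cover of it. Covers are finite, jointly
surjective, and stable under pullback. The topos of sheaves on this site gives a
model of IZF \cite{Fo}, which we call the \textbf{$\mathcal S$-model}. The next
lemma adapts a standard computation \cite[\S VI.9]{MM}.

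\begin{lemma}\label{model}
In the $\mathcal S$-model, the real numbers over $Q$ are the continuous functions
$Q\to\mathbb R$. A statement \eqref{S} holds if and only if for each continuous
$x:Q\to X$ there is a cover of $Q$ on each member of which there is a continuous
$y$ with $g(x,y)=0$. In particular, the statements in $\mathcal S$ hold.
\end{lemma}

\begin{proof}
Let $(L,U)$ be a Dedekind cut over $Q$. Every cover of a point has a member with a
section, so restricting the cut to $t\in Q$ gives an ordinary real number
$\xi(t)$. For rationals $q<r$, there is a cover each of whose members forces
$q\in L$ or forces $r\in U$. Taking images, we get compact sets $A$ and $B$ with
union $Q$ such that $\xi>q$ on $A$ and $\xi<r$ on $B$. The open set
$Q\setminus A$ lies between $\{\xi\leq q\}$ and $\{\xi<r\}$. Letting $q$ vary, we
see that $\{\xi<r\}$ is open. Symmetrically $\{\xi>q\}$ is open, so $\xi$ is
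continuous.

If $\xi>q$ on $Q$, we can take $r$ so that $\xi>r$ on $Q$. Then the members that
force $r\in U$ are empty, so $Q$ forces $q\in L$. The same holds for $U$, and
after any restriction. So $\xi$ determines the cut. Conversely, a continuous
function defines a cut, as one checks using basic covers of the first kind.
Restriction to points shows that the operations are pointwise. The remaining
claims are the forcing clauses for $\forall$ and $\exists$.
\end{proof}

In each of the following proofs we find a property that passes from an object to
some member of each of its basic covers, and hence to some member of each of its
covers.

\begin{theorem}
$\mathrm{IZF}+\mathrm{NR}$ does not prove that every real number is the limit of
a sequence of rational numbers.
\end{theorem}

\begin{proof}
Let $\mathcal S=\{\mathrm{NR}\}$. For an object $Q$ over $[0,1]$, consider the
property that $Q\to[0,1]$ has a continuous section on some interval of positive
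length. For a basic cover of the first kind, we preserve it by shrinking the
interval. For the second kind, consider the functions $a$ and $b$ along the
section. If both vanish identically, take $z=0$. Otherwise $|a|<2|b|$ or
$|b|<2|a|$ on some subinterval, and there we take $z=a$ or $z=b$ respectively.

So if the identity function on $[0,1]$ were the limit of a sequence of rationals
on each member of a cover, it would be such a limit over some interval $I$ of
positive length. A rational number over $I$ is a continuous function with
rational values, hence is constant. Restricting to two points of $I$ gives one
sequence with two different limits.
\end{proof}

\begin{theorem}\label{bridges}
In IZF, the fundamental theorem of algebra and the existence of real roots of all
monic real polynomials of odd degree do not together imply NR.
\end{theorem}

\begin{proof}
Let $\mathcal S$ consist of these statements, in all degrees. Let
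$P=[0,1]\times[-1,0]$, with coordinates $a$ and $b$. In an object $Q$ over $P$,
call a compact connected set a \textbf{bridge} if $a>b$ on it, and it contains a
point $p_0$ where $a=0$ and a point $p_1$ where $b=0$. There is no continuous
near root $z$ for $(a,b)$ on a bridge. For $z$ would have to equal $a$ throughout
or $b$ throughout, whereas $z=0=a$ at $p_0$ and $z=0=b$ at $p_1$. By Lemma
\ref{model}, it suffices to show that each cover of $P$ has a member containing a
bridge.

Consider the property that $Q$ contains a sequence of bridges converging to a
point. The segments $a-b=1/j$ show that $P$ has it, and it clearly passes to a
member of any basic cover of the first kind. Let $Q'\to Q$ be the space of complex
roots of a nonconstant monic polynomial with continuous coefficients on $Q$, or
the space of real roots of a real one of odd degree.

We claim that there is a bridge in $Q'$ over each bridge $C$ in $Q$. Let $C'$ be
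the preimage of $C$. If no component of the compact space $C'$ meets both the
fiber over $p_0$ and the fiber over $p_1$, then some open and closed subset $A$ of
$C'$ contains the first fiber and misses the second. For $p\in C$, count the roots
over $p$ that lie in $A$, with multiplicity. In the complex case, this count is
locally constant by continuity of roots. In the real case its parity is locally
constant, because nonreal roots come in conjugate pairs. The count is zero at
$p_1$. At $p_0$ it is positive in the complex case and odd in the real case. As
$C$ is connected, this is impossible, and the claim follows.

If bridges $C_j$ converge to $p$, then bridges over them eventually lie in any
given neighborhood of the finite fiber over $p$. As they are connected, a
subsequence converges to a single point of that fiber. So $Q'$ has the property.
\end{proof}

Comparing this with Corollary \ref{instances}, we see how much depends on the
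condition on the derivative. Real roots of cubics at which the derivative is
nonnegative give every polynomial theorem that choice can give. Arbitrary roots,
in all degrees, do not.

Finally, although NR concerns only quadratics, no bound on the degree is possible
in the fundamental theorem of algebra itself. Kawamura and Miura \cite{KM} proved
a related result about roots in the algebra of continuous functions on a compact
space.

\begin{theorem}
Let $\ell$ be a prime. In IZF, the fundamental theorem of algebra in degrees less
than $\ell$ does not imply that every complex number has an $\ell$th root.
\end{theorem}

\begin{proof}
Let $\mathcal S$ consist of the fundamental theorem in those degrees, and let $w$
be the coordinate on the closed unit disc. For an object $Q$ over the disc,
consider the property that $Q$ contains a sequence of loops converging to a point,
along each of which $w$ is nonzero and has winding number prime to $\ell$. The
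disc has this property, and it rules out a continuous $\ell$th root of $w$. It
passes to a member of any basic cover of the first kind.

Now take a monic polynomial of degree $d<\ell$ with continuous coefficients on
$Q$. Along a loop parametrized by $[0,1]$, its roots can be listed as $d$
continuous functions \cite[\S II.5.2]{Ka}. Their values at $1$ are a permutation
of their values at $0$. Following a cycle of that permutation gives a loop in the
space of roots that covers the original loop $k$ times, where $1\leq k\leq d$. The
winding number is multiplied by $k$, so it remains prime to $\ell$. As in the
previous proof, a subsequence of these loops converges to a point.
\end{proof}

\end{document}
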